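\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OA}{\mathcal{O}_A}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Exts}{\operatorname{Ext}_{\mathrm{s}}}
\newcommand{\Extw}{\operatorname{Ext}_{\mathrm{w}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sur}{\operatorname{Sur}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title{On the strong extension groups of random Cuntz--Krieger algebras
and the cokernels of sparse random matrices}
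\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting distribution of the strong extension group of the
Cuntz--Krieger algebra of a Bernoulli random matrix, down to the density at
which the matrix becomes irreducible. In particular, the algebra is isomorphic
to a Cuntz algebra with probability tending to
$\prod_{j\ge2}\zeta(j)^{-1}=0.4357\ldots$. This settles, for Bernoulli
digraphs, a problem studied experimentally by Jacelon and Khavkine. We also
find the exact sparsity threshold in the theorem of Nguyen and Wood on
cokernels of random integer matrices, for bounded entries: their hypothesis
$\alpha_n\ge n^{-1+\varepsilon}$ can be replaced by
$n\alpha_n-\log n\to\infty$.
\end{abstract}

\section{Introduction}

R{\o}rdam \cite{Ro} classified the simple Cuntz--Krieger algebras $\OA$ by the
group $K_0(\OA)$ together with the class of the unit. Jacelon and Khavkine
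\cite{JK} asked what this classification says when $A$ is the adjacency matrix
of a random graph, and in particular how often $\OA$ is a Cuntz algebra. Up to
stable isomorphism, this is a question about the cokernel of $I-A$. Isomorphism
itself depends also on the position of the fixed vector $\one=(1,\dots,1)$ in
that cokernel, at all primes at once. They estimated its probability by
simulation and explained the outcome heuristically.

Matsumoto and Sogabe \cite{MS} showed that the position of the unit can be
traded for a second cokernel. The strong extension group $\Exts(\OA)$ is
isomorphic to $\Z\oplus K_0(\OA)/\Z[1]$, and the two abstract groups
$\Extw(\OA)\cong K_0(\OA)$ and $\Exts(\OA)$ determine $\OA$. We apply this idea
to random matrices. The first group has no limiting distribution, but we will
see that the second one does. Put $\cc=\prod_{j\ge2}\zeta(j)^{-1}$.

\begin{theorem}\label{thm:A}
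Let $A$ be an $n\times n$ matrix whose entries are independent, equal to $1$
with probability $q_n$ and to $0$ otherwise. Suppose that
$n\min(q_n,1-q_n)-\log n\to\infty$. Then the following hold as $n\to\infty$.
\begin{enumerate}
\item For every finite abelian group $G$,
\[\PP(\Exts(\OA)\cong\Z\oplus G)\to\frac{\cc}{|G|\,|\Aut G|}.\]
\item For every $\ell\ge1$, the probability that
$\OA\cong M_\ell(\cO_m)$ for some $m\ge2$ with $\ell\mid m-1$ tends to
$\cc\,\ell^{-2}\prod_{p\mid\ell}(1+p^{-1})$. In particular, $\OA$ is
isomorphic to a Cuntz algebra with probability tending to $\cc$.
\item $\OA$ is stably isomorphic to a Cuntz algebra with probability tending
to $\cc\prod_p\bigl(1+\frac1{p(p-1)}\bigr)=0.8469\ldots$.
\item $\PP(\OA\cong\cO_{A^t})\to\prod_p\pi_p\in(0,1)$, where $\pi_p$ is the
probability that two independent uniform elements of a Cohen--Lenstra random
$p$-group give isomorphic quotients.
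\end{enumerate}
\end{theorem}

For $q_n\le1/2$, the hypothesis is exactly the condition under which $A$ is
irreducible with probability tending to one \cite{Pa}.

Reaching this density requires a new result on random matrices. A random
integer $\xi$ is \emph{$\alpha$-balanced} if
$\PP(\xi\equiv a\bmod p)\le1-\alpha$ for all primes $p$ and all $a$. Nguyen
and Wood \cite{NW} determined the cokernel statistics of matrices with
independent, identically distributed, polynomially bounded,
$\alpha_n$-balanced entries when $\alpha_n\ge n^{-1+\varepsilon}$. The
question of how small $\alpha_n$ may be in such universality statements is
raised in \cite{WoICM}. At one fixed prime, Lee \cite{Lee} and Jung--Lee--Yu
\cite{JLY} reached $\alpha_n=(1+\varepsilon)\log n/n$. Nguyen and Paquette
\cite{NP} treat all primes for sparse matrices, but need a growing number of
extra rows. Over $\mathbb R$, the invertibility threshold for Bernoulli
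matrices is due to Basak and Rudelson \cite{BR}. For bounded entries we obtain
the exact threshold over $\Z$.

\begin{theorem}\label{thm:B}
Fix integers $C\ge1$ and $u\ge0$. Let $\xi_n$ be $\alpha_n$-balanced, with
$|\xi_n|\le C$ and $n\alpha_n-\log n\to\infty$. Let $\Gamma_n$ be the quotient
of $\Z^n$ by $n+u$ vectors whose coordinates are independent copies of
$\xi_n$.
\begin{enumerate}
\item If $u\ge1$, then for every finite abelian group $G$,
\[\PP(\Gamma_n\cong G)\to\frac1{|G|^u|\Aut G|}\prod_{j>u}\zeta(j)^{-1}.\]
\item If $u=0$, then $\Gamma_n$ is finite and cyclic with probability tending
to $\cc\prod_p\bigl(1+\frac1{p(p-1)}\bigr)$.
\end{enumerate}
\end{theorem}

Both theorems come from studying the second cokernel. Section 3 treats small
primes by Wood's moment method \cite{Wo}. Section 4 shows that the second
cokernel is unlikely to have a large prime factor. There we use Hal\'asz's
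level set argument \cite{Ha}, short additive relations as in \cite{FJLS}, and
the row swapping of Kahn--Koml\'os--Szemer\'edi \cite{KKS}. The idea of testing
only the prime factors of an already exposed determinant is taken from
\cite{NW}. The main new step is to swap rows for disjointly supported
relations of bounded length, in a way that handles all primes simultaneously
(Lemma \ref{lem:allprimes} and Proposition \ref{prop:flat}). The undirected
and regular models of \cite{JK} are not treated here.

\section{Preliminary}

\subsection{The two cokernels}
For an $n\times n$ integer matrix $M$ with rows $M_1,\dots,M_n$ and for
$z\in\Z^n$, put
\[K(M)=\Z^n/\langle M_1,\dots,M_n\rangle,\qquad
H(M,z)=\Z^n/\langle M_1,\dots,M_n,z\rangle.\]

\begin{theorem}[{\cite{Ro}, \cite[Sections 2, 4 and 5]{MS}}]\label{thm:MS}
For an irreducible non-permutation matrix $A$ with entries in $\{0,1\}$,
\[\Extw(\OA)\cong K_0(\OA)\cong K(A-I),\qquad
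\Exts(\OA)\cong\Z\oplus H(A-I,\one),\]
and $H(A-I,\one)\cong K_0(\OA)/\Z[1]$. Among these algebras, $\Extw$ is a
complete invariant of stable isomorphism, and the pair of groups
$(\Extw,\Exts)$ is a complete invariant of isomorphism.
\end{theorem}

\subsection{The random matrices}
Through Section 4 we fix integers $C\ge1$ and $b$. The random integer
$\xi=\xi_n$ satisfies $|\xi|\le C$ and is $\alpha$-balanced, where
$\alpha=\alpha_n$ and $n\alpha-\log n\to\infty$. Taking $p=2$ shows that
$\alpha\le1/2$, and it follows that $n\alpha(1-\alpha)-\log n\to\infty$.
We put
\[M=X+bI,\]
where the entries of the $n\times n$ matrix $X$ are independent copies of
$\xi$. The vector $z=z_n\in\Z^n$ is deterministic and primitive, with entries
in $[-C,C]$. We write $x=(\xi_1,\dots,\xi_n)$ for a vector distributed as a
row of $X$. We always assume that $n$ is sufficiently large.

For $0<\tau<1$, put
$\gamma_s(\tau)=\min\{(1-\tau)^s,\ s\tau(1-\tau)^{s-1}\}$. This is the smaller
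of the probabilities of no success and of exactly one success in $s$ trials.

\begin{lemma}\label{lem:count}
Suppose that $\tau=\tau_n$ is bounded away from $1$ and
$n\tau-\log n\to\infty$. For fixed $\Lambda,D\ge1$,
\[\sum_{1\le s\le\Lambda/\tau}\binom ns D^s e^{-(n-s)\gamma_s(\tau)}\to0.\]
\end{lemma}
\begin{proof}
If $1/2<s\tau\le\Lambda$, then $\gamma_s(\tau)$ is bounded below by a positive
constant and $s=o(n)$. These terms have exponentially small sum.

If $s\tau\le1/2$, then $\gamma_s(\tau)\ge s\tau(1-s\tau)$, and the term is at
most $(De^{1-w})^s$, where
\[w=n\tau(1-1.1s\tau)-\log(n/s).\]
When $n\tau\ge3\log n$ or $s\ge n^{2/3}$, we have
$w\ge0.45n\tau-\log(n/s)\ge0.1\log n$. Otherwise $ns\tau^2=o(1)$, and
$w\ge n\tau-\log n-o(1)$. Thus $w\to\infty$ uniformly in $s$.
\end{proof}

Put $\kappa_0=1$, $\kappa_s=1-\gamma_s(\alpha)$ for $1\le s\le1/\alpha$, and
$\kappa_s=7/8$ for $s>1/\alpha$.

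\begin{lemma}\label{lem:atoms}
For every integer $m>1$, we have
$\PP(\xi_1\not\equiv\xi_2\bmod m)\ge2\alpha(1-\alpha)$. If $g_1,\dots,g_s$ are
nonzero elements of a finite abelian group, then $\sum_i\xi_ig_i$ takes each
value with probability at most $\kappa_s$.
\end{lemma}
\begin{proof}
The probability measures on a finite set with all atoms at most $1-\alpha$
form a polytope. Its vertices have two atoms, of masses $1-\alpha$ and
$\alpha$. The first assertion follows, since the sum of the squares of the
atoms is a convex function.

The law of each $\xi_ig_i$ is likewise a mixture of such two-point laws. After
conditioning and translating, it suffices to consider $\sum_i\epsilon_ig_i'$,
where $g_i'\ne0$ and the $\epsilon_i$ are independent Bernoulli variables of
mean $\alpha$. This sum is zero if no $\epsilon_i$ equals $1$, and nonzero if
exactly one does. So its atoms are at most $1-\gamma_s(\alpha)$. For
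$s>1/\alpha$, condition on all but $s_0=\lfloor1/\alpha\rfloor$ terms and use
$\gamma_{s_0}(\alpha)\ge1/8$.
\end{proof}

\subsection{Moments of random groups}
For $N\ge2$, put $\Z_{\le N}=\prod_{p\le N}\Z_p$ and
$\Gamma_{\le N}=\Gamma\otimes\Z_{\le N}$. The quotient of $\Z_{\le N}^n$ by
$n+u$ independent Haar random vectors converges in law to the probability
measure
\[\mu_{N,u}(G)=\frac1{|G|^u|\Aut G|}\prod_{p\le N}\prod_{j>u}(1-p^{-j})\]
on finite $\Z_{\le N}$-modules; see \cite{FW} and \cite[Section 3]{Wo}. Under
$\mu_{N,0}$, the Sylow subgroups are independent Cohen--Lenstra random
$p$-groups. We write $\Sur$ for the set of surjective homomorphisms.

\begin{theorem}[{Wood \cite[Theorem 3.1]{Wo}}]\label{thm:Wood}
Let $a\ge1$, and let $Y_n,Y_n'$ be random finitely generated abelian groups.
Suppose that, for every finite abelian $G$ with $aG=0$, both
$\EE|\Sur(Y_n,G)|$ and $\EE|\Sur(Y_n',G)|$ tend to a number
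$m_G\le|\wedge^2G|$. Then, for every such $G$, the probabilities
$\PP(Y_n/aY_n\cong G)$ and $\PP(Y_n'/aY_n'\cong G)$ have a common limit.
\end{theorem}

It is enough that $m_G=O(|\wedge^2G|)$. Indeed, replacing both random groups
by $0$ with a fixed probability scales all moments with $G\ne0$ by a constant.

\section{The cokernels at small primes}

\subsection{Moments}
\begin{lemma}\label{lem:moments}
Fix a finite abelian group $G$, elements $g,g'\in G$, and $u\ge0$. Let
$x_1,\dots,x_u$ be independent copies of $x$, independent of $M$. The expected
number of $h\in G^n$ whose coordinates generate $G$ and which satisfy
\[M_j\cdot h+z_jg=0\ \ (1\le j\le n),\qquad z\cdot h=g',\qquad
x_1\cdot h=\dots=x_u\cdot h=0\]
tends to $|G|^{-1-u}$.
\end{lemma}
\begin{proof}
Let $G'\le G$, and let $\chi$ be a nontrivial character of $G'$. For $a\in G'$
put
\[Y_\chi(a)=\tfrac12\bigl(1-|\EE\chi(\xi a)|^2\bigr)
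=\tfrac12\EE\bigl(1-\re\chi((\xi_1-\xi_2)a)\bigr),\]
so that $|\EE\chi(\xi a)|\le e^{-Y_\chi(a)}$. The mean of $Y_\chi$ on $G'$ is
$\overline Y_\chi=\frac12\PP(\operatorname{ord}\chi\nmid\xi_1-\xi_2)$, and
$0\le Y_\chi\le2\overline Y_\chi$. Lemma \ref{lem:atoms} gives
$\overline Y_\chi\ge\alpha(1-\alpha)$. It also gives $Y_\chi(a)\ge c_G\alpha$
whenever $\chi(a)\ne1$, where $c_G>0$ depends only on $G$.

For $h'\in(G')^m$, define
\[\varepsilon(h')=\max_{\chi\ne1}
\Bigl(1-\frac1{m\overline Y_\chi}\sum_iY_\chi(h'_i)\Bigr),\qquad
\lambda(h')=|G'|\max_a\PP\Bigl(\sum_i\xi_ih_i'=a\Bigr),\]
with $\varepsilon(h')=0$ if $G'=0$. By Hoeffding's inequality, the proportion
of $h'$ with $\varepsilon(h')>t>0$ is at most $|G|e^{-mt^2/2}$. Fourier
inversion gives, for $a\in G'$,
\begin{equation}\label{eq:fourier}
\Bigl||G'|\,\PP\Bigl(\sum_i\xi_ih_i'=a\Bigr)-1\Bigr|
\le\sum_{\chi\ne1}e^{-\sum_iY_\chi(h_i')}
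\le|G|e^{-m\alpha(1-\alpha)(1-\varepsilon(h'))}.
\end{equation}

Call $h\in G^n$ \emph{regular} if $\varepsilon(h)\le n^{-1/3}$, computed with
$G'=G$. All but $o(|G|^n)$ vectors are regular, and regular vectors generate
$G$. By \eqref{eq:fourier}, they satisfy
$\PP(x\cdot h=a)=(1+o(1/n))/|G|$ uniformly in $h$ and $a$. Since $z$ is
primitive, exactly $|G|^{n-1}$ vectors satisfy $z\cdot h=g'$. Hence the regular
vectors contribute $|G|^{-1-u}+o(1)$.

It remains to bound the contribution of the other generating vectors $h$. Let
$G'$ be generated by the values that occur in $h$ at least $n/\sqrt{\log n}$
times. Put $S=\{i:h_i\notin G'\}$ and $s=|S|\le|G|n/\sqrt{\log n}$, and let
$h'$ be the restriction of $h$ to the complement of $S$. In each row, expose
first the entries in $S$ and apply Lemma \ref{lem:atoms} in $G/G'$. The $n$
equations involving $M$ then hold with probability at most
\[(\kappa_s\lambda(h')/|G'|)^n.\]
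Fix $G'$ and $S$. We divide the vectors $h'$ that arise into three classes.

If $\varepsilon(h')>1/4$, we use the frequent values. They show that the middle
term of \eqref{eq:fourier} is at most
$|G|\exp(-c_G\alpha n/\sqrt{\log n})=o(1)$. Thus $\lambda(h')^n=e^{o(n)}$,
while these $h'$ form an exponentially small proportion of $(G')^{n-s}$.

If $n^{-1/3}<\varepsilon(h')\le1/4$, then \eqref{eq:fourier} gives
$\lambda(h')^n\le\exp(n^{0.3})$. These $h'$ form a proportion at most
$|G|\exp(-n^{1/3}/4)$.

If $\varepsilon(h')\le n^{-1/3}$, then $\lambda(h')^n=1+o(1)$ for
$s\le n^{2/3}$, and $\lambda(h')^n\le\exp(n^{0.3})\le2^s$ for $s>n^{2/3}$.

When $s=0$, we have $G'=G$, and nonregular vectors lie in the first two
classes. They contribute $o(1)$. For each $G'$, the vectors with $s\ge1$
contribute at most
\[3\sum_{1\le s\le|G|n/\sqrt{\log n}}\binom ns(2|G|)^s\kappa_s^n.\]
The part with $s\le1/\alpha$ tends to zero by Lemma \ref{lem:count}, and the
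rest is at most $e^{o(n)}(7/8)^n$.
\end{proof}

\subsection{The joint distribution}
\begin{proposition}\label{prop:local}
For fixed $N$, the triple of isomorphism classes
\[\bigl(K(M)_{\le N},\ H(M,z)_{\le N},\ H(M^t,z)_{\le N}\bigr)\]
converges in total variation to $(\Gamma,\Gamma/\Z g_1,\Gamma/\Z g_2)$. Here
$\Gamma$ has law $\mu_{N,0}$, and $g_1,g_2$ are independent uniform elements
of $\Gamma$. In particular, $\PP(\det M=0)\to0$.
\end{proposition}
\begin{proof}
Let $E=\Z^{n+1}/\langle(M_j,z_j):1\le j\le n\rangle$, with marked elements
$e=[(0,\dots,0,1)]$ and $f=[(z,0)]$. Then
\begin{equation}\label{eq:E}
E/\Z e\cong K(M),\qquad E/\langle e,f\rangle\cong H(M,z),\qquad
E\cong\Z\oplus H(M^t,z),
\end{equation}
the last by the Smith normal form of $(M\mid z)$. A homomorphism $E\to G$ with
$(e,f)\mapsto(g,g')$ is a solution $h$ of the equations in Lemma
\ref{lem:moments} with $u=0$. Since $z$ is primitive, these equations put $g$
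in the subgroup generated by the $h_i$. So the expected number of surjections
with $(e,f)\mapsto(g,g')$ tends to $1/|G|$.

Fix $a\ge2$. We compare with the model in which $\xi$ is uniform on
$\{0,\dots,a-1\}$. This variable is $1/3$-balanced, so Lemma \ref{lem:moments}
applies to it too. Fix a marked finite group $(B,e_0,f_0)$ with $aB=0$, and
let $W$ count the surjections $E\to B$ that respect the marks. In either model,
let $Y_n$ have the law of $E/aE$ under the probability measure weighted by
$W/\EE W$.

Let $G$ be finite with $aG=0$. A pair of surjections onto $B$ and $G$ is a
surjection onto a subgroup $D\le B\times G$ that projects onto both factors.
The marks have $(|D|/|B|)^2$ lifts to $D$. Therefore, in both models,
\[\EE|\Sur(Y_n,G)|\to\sum_D|D|/|B|.\]
Such a $D$ is determined by a quotient of $B$ and a surjection of $G$ onto that
quotient. If the minimal number of generators of $G$ is $\nu$, the limit is
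thus $O_B((a|B|)^\nu)$, whereas $|\wedge^2G|\ge2^{\nu(\nu-1)/2}$. By Theorem
\ref{thm:Wood}, $\PP(Y_n\cong B)$ has the same limit in both models. Moreover,
\[\PP(Y_n\cong B)=\frac{|\Aut(B,e_0,f_0)|}{\EE W}\,
\PP\bigl((E/aE,e,f)\cong(B,e_0,f_0)\bigr),\]
so the same is true of the probability on the right.

Given finite $\Z_{\le N}$-modules $B_1,B_2,B_3$, take
$a=|B_1||B_2||B_3|\prod_{p\le N}p$. For a finitely generated group $Y$, we have
$Y_{\le N}\cong B_i$ if and only if $Y/aY\cong B_i$. By \eqref{eq:E}, the event
that our triple is $(B_1,B_2,B_3)$ is a finite union of the events just
considered. Its limiting probability can therefore be computed with $M$ uniform
modulo $a$, or equivalently with $M$ Haar random over $\Z_{\le N}$.

The Haar model is invariant under left and right multiplication by
$GL_n(\Z_{\le N})$. Hence the two copies of $z$ may be replaced by independent
uniform primitive vectors, and then, with error $o(1)$, by independent Haar
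vectors. Since $K(M)\cong K(M^t)$, the limit is as stated. It is a probability
measure on a countable set, so the convergence holds in total variation.
Finally, $K(M)_{\le N}$ is infinite if $\det M=0$.
\end{proof}

\section{The second cokernel at large primes}

\subsection{Concentration of one row}
Let $r$ be a most likely value of $\xi$. Put $\theta=\PP(\xi\ne r)$ and
$d=n\theta$. Then $\theta\ge\alpha$ and $1-\theta\ge1/(2C+1)$. Let $\eta$ have
the law of $\xi-r$ conditioned on $\xi\ne r$. All primes in this section exceed
$2C$, so $\eta$ never vanishes modulo $p$.

The \emph{weight} of $x$ is the number of its entries different from $r$. We
call $x$ \emph{heavy} if its weight is at least $d/2$, and \emph{light}
otherwise. An index $j$ is heavy or light according as the row $X_j$ is.
Chernoff's bound gives $\PP(x\text{ is light})\le e^{-d/8}\le n^{-1/8}$. So with
probability $1-o(1)$ there are at most $n^{0.9}$ light indices.

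Put $\delta=e^{-12}$ and $e_p(t)=e^{2\pi it/p}$. For $v\in\F_p^n$ and
$t\in\F_p$, define
\[\omega_i(t)=\EE e_p(t\eta v_i),\qquad \sigma(t)=\frac1n\sum_i\omega_i(t),
\qquad T=\{t:|\sigma(t)|\ge\delta\},\]
\[\beta(v)=|T|/p,\qquad
\rho(v)=\max_{a\in\F_p}\PP(x\cdot v=a,\ x\text{ is heavy}).\]

\begin{lemma}\label{lem:halasz}
Fix an integer $k\ge10$ and put $\Lambda=(2C+1)k^3$. For large $n$, the
following hold for all $p>2C$ and $v\in\F_p^n$.
\begin{enumerate}
\item $\rho(v)\le\beta(v)+n^{-4}$.
\item If $|\supp v|>\Lambda/\theta$ and $\beta(v)>\max(k/p,n^{-3})$, then
$\rho(v)\le4\beta(v)/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varphi(t)=\EE[e_p(t\,x\cdot v);\,x\text{ is heavy}]$, so that
$\rho(v)\le p^{-1}\sum_t|\varphi(t)|$. Put also
\[F(t)=d(1-\theta)(1-\re\sigma(t))
=\frac{\theta(1-\theta)}2\sum_i\EE|1-e_p(t\eta v_i)|^2.\]
Since $|1-\theta+\theta\omega_i|^2\le1-2\theta(1-\theta)(1-\re\omega_i)$, we have
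\begin{equation}\label{eq:phi}
|\varphi(t)|\le e^{-F(t)}+e^{-d/8}.
\end{equation}

We claim that $|\varphi(t)|\le n^{-4}$ for $t\notin T$, which proves (i). For
such $t$ we have $F(t)\ge d/(4C+2)$, so \eqref{eq:phi} suffices if
$d\ge\log^2n$. Suppose that $d<\log^2n$, and condition on the weight being $w$,
where $d/2\le w\le\delta^2n$. Up to a factor of modulus one, the conditional
mean of $e_p(t\,x\cdot v)$ is $\binom nw^{-1}$ times the coefficient of $Z^w$ in
$\prod_i(1+Z\omega_i(t))$. On the circle $|Z|=R:=w/(\delta n)$,
\[\prod_i|1+Z\omega_i(t)|\le\exp(Rn\delta+nR^2/2)\le e^{3w/2}.\]
By Cauchy's estimate and $\binom nw\ge(n/w)^w$, the conditional mean has modulus
at most $(e^{3/2}\delta)^w\le e^{-10w}\le n^{-5}$. Weights above $\delta^2n$
have total probability at most $2^n\theta^{\delta^2n}\le n^{-5}$. This proves
the claim.

For (ii), put $S=\{t:F(t)\le k\}$. By Minkowski's inequality $\sqrt F$ is
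subadditive, so the $k$-fold sumset $kS$ lies in $\{F\le k^3\}$. The latter set
lies in $T$, because $d\to\infty$. It is not all of $\F_p$, because the mean of
$F$ is $\theta(1-\theta)|\supp v|>k^3$. The Cauchy--Davenport theorem gives
$k(|S|-1)\le|T|$. As $|T|>k$, we get $|S|\le2|T|/k$. By \eqref{eq:phi} and the
claim,
\[\rho(v)\le\beta(v)\bigl(2/k+e^{-k}+e^{-d/8}\bigr)+n^{-4}\le4\beta(v)/k.
\qedhere\]
\end{proof}

\subsection{Kernel vectors modulo all primes}
We study the solutions of
\begin{equation}\label{eq:ker}
Mv+cz=0,\qquad p>2C,\quad 0\ne v\in\F_p^n,\quad c\in\F_p.
\end{equation}

\begin{lemma}\label{lem:sparse}
Fix $\Lambda\ge1$. With probability $1-o(1)$, every solution $(p,v,c)$ of
\eqref{eq:ker} has $|\supp v|>\Lambda/\theta$.
\end{lemma}
\begin{proof}
Let $S=\supp v$ and $s=|S|$. For $j\notin S$, the $j$th equation is
\[\sum_{i\in S}(X_{ji}-r)v_i=-r\sum_iv_i-cz_j.\]
Let $J$ be the set of $j$ for which the right side vanishes. It is a union of
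level sets of $z$, so it belongs to a fixed list of at most $2^{2C+1}$ sets.
For $j\in J\setminus S$, the number of $i\in S$ with $X_{ji}\ne r$ cannot be
one. For $j\notin J\cup S$, it cannot be zero. For given $S$ and $J$, these
conditions do not involve $p,v,c$, and they hold with probability at most
$(1-\gamma_s(\theta))^{n-s}$. Now apply Lemma \ref{lem:count}.
\end{proof}

Write $R_j=(M_j,z_j)\in\Z^{n+1}$. The next lemma replaces a union bound over
the primes.

\begin{lemma}\label{lem:allprimes}
Fix $y_1,\dots,y_m\in\Z^{n+1}$ with entries in $[-16C,16C]$, and $0<\rho\le1$.
Let $\mathcal V$ be a deterministic set of pairs $(p,w)$, with $p$ prime and
$w\in\F_p^{n+1}$. Suppose that for each such pair the vectors $y_i$ are
linearly independent modulo $p$ and orthogonal to $w$, and that
\[\PP(R_j\cdot w=0,\ j\text{ is heavy})\le\rho\qquad(1\le j\le n).\]
Consider the event that at most $n^{0.9}$ indices are light and some
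$(p,w)\in\mathcal V$ satisfies $R_j\cdot w=0$ for all $j$. Its probability is
at most $3^nn^2\rho^{\,m-1-n^{0.9}}$.
\end{lemma}
\begin{proof}
Suppose that the event occurs with the pair $(p,w)$, and let $J$ be the set of
heavy indices. Consider the family consisting of the $y_i$ and the $R_j$ with
$j\in J$. Extend the $y_i$ to a maximal subfamily that is independent modulo
$p$. Extend this further to a maximal subfamily that is independent over $\Q$.
Let $J_0\subset J$ be the set of row indices used. Then $|J_0|\le n+1-m$, and
the $y_i$ together with the $R_j$, $j\in J_0$, span the whole family both over
$\Q$ and modulo $p$.

There are at most $3^n$ pairs $J_0\subset J$. Fix one with $|J|\ge n-n^{0.9}$
and $|J_0|\le n+1-m$, and condition on the rows in $J_0$. We may assume that
these rows and the $y_i$ are independent over $\Q$. Let $\Delta\ge1$ be the
greatest common divisor of their maximal minors. Hadamard's inequality gives
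$\log\Delta=O(n\log n)$.

Call a prime $p'$ \emph{eligible} if some $(p',w')\in\mathcal V$ has $w'$
orthogonal to the exposed rows, and choose one such vector $w(p')$. Make a list
of all eligible primes dividing $\Delta$, together with the least eligible
prime not dividing $\Delta$, if there is one. The list has at most $n^2$
members. Both the list and the chosen vectors depend only on the exposed rows.

Suppose that the event occurs with these $J_0,J$ and with the prime $p$. We
claim that, for some $p'$ on the list, $w(p')$ is orthogonal to all $R_j$ with
$j\in J$. The prime $p$ is eligible. If $p\mid\Delta$, take $p'=p$ and use the
spanning property modulo $p$. If $p\nmid\Delta$, the list contains a prime
$p'\nmid\Delta$. Each $R_j$, $j\in J$, is a rational combination of the $y_i$
and the exposed rows. By Cramer's rule, its coefficients have denominators
prime to $p'$. Reducing modulo $p'$ proves the claim.

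The rows in $J\setminus J_0$ are independent of each other and of the exposed
rows. So the conditional probability is at most $n^2\rho^{|J\setminus J_0|}$,
and $|J\setminus J_0|\ge m-1-n^{0.9}$.
\end{proof}

\begin{proposition}\label{prop:flat}
There is an absolute constant $k$ such that, with probability $1-o(1)$, every
solution $(p,v,c)$ of \eqref{eq:ker} satisfies $\beta(v)\le\max(k/p,n^{-3})$.
\end{proposition}
\begin{proof}
Put $c_0=\frac12(\delta/2)^8$ and $m=\lfloor\delta n/16\rfloor$. Choose an
integer $k\ge10$ with $(8/(c_0k))^{\delta/16}\le1/4$, and put
$\Lambda=(2C+1)k^3$. For $n^{-3}\le\beta\le1$, let $\mathcal E_\beta$ be the
event that at most $n^{0.9}$ indices are light and \eqref{eq:ker} has a
solution with
\begin{equation}\label{eq:level}
|\supp v|>\Lambda/\theta,\qquad\beta(v)>k/p,\qquad\beta<\beta(v)\le2\beta.
\end{equation}
By Lemma \ref{lem:sparse} and a dyadic decomposition, it suffices to show that
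$\PP(\mathcal E_\beta)$ is exponentially small, uniformly in $\beta$.

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\Z^n$. Consider
the random vector
\[y=\sum_{l=1}^4\eta_l\mathbf e_{i_l}-\sum_{l=5}^8\eta_l\mathbf e_{i_l},\]
where the $i_l$ are uniform indices and the $\eta_l$ are copies of $\eta$, all
independent. Its law does not depend on $p$ or $v$. Let $v$ satisfy
\eqref{eq:level}, and let $U\subset\{1,\dots,n\}$ omit at most $\delta n/2$
indices. Keeping only the terms with $t\in T$, we find
\[\PP(i_1,\dots,i_8\in U,\ y\cdot v=0)
=\frac1p\sum_t\Bigl|\frac1n\sum_{i\in U}\omega_i(t)\Bigr|^8\ge2c_0\beta.\]
The vector $y$ is nonzero modulo $p$ unless each of its indices occurs at least
twice, which has probability $O(n^{-4})=o(\beta)$. So with probability at least
$c_0\beta$, it is supported in $U$, nonzero modulo $p$, and orthogonal to $v$.

Take independent copies $y_1,\dots,y_m$ of $y$, independent of $M$. Apply the
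last estimate successively, with $U$ the set of indices not yet used. This is
allowed since $8m\le\delta n/2$. Nonzero vectors with disjoint supports are
independent. Hence, with probability at least $(c_0\beta)^m$, the $y_i$ are
independent modulo $p$ and orthogonal to $v$.

Let $\mathcal E'$ be the event that $\mathcal E_\beta$ occurs with a solution
for which the $y_i$ have these two properties. Conditioning on $M$ gives
$\PP(\mathcal E')\ge(c_0\beta)^m\PP(\mathcal E_\beta)$.

Now condition on the $y_i$ instead. Apply Lemma \ref{lem:allprimes} to the
vectors $(y_i,0)$ and to the set of all $(p,(v,c))$, $p>2C$, for which
\eqref{eq:level} and the two properties hold. By Lemma \ref{lem:halasz}(ii), we
may take $\rho=8\beta/k$. This gives
$\PP(\mathcal E')\le3^nn^2(8\beta/k)^{m-1-n^{0.9}}$. Comparing the two bounds,
\[\PP(\mathcal E_\beta)\le3^nn^2\Bigl(\frac8{c_0k}\Bigr)^m(kn^3)^{1+n^{0.9}}
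\le(3/4)^ne^{o(n)}.\qedhere\]
\end{proof}

\subsection{Large prime factors of $H(M,z)$}
\begin{proposition}\label{prop:large}
Let $k$ be as in Proposition \ref{prop:flat}. For every integer
$N\ge\max(10k,2C)$,
\[\limsup_{n\to\infty}\ \sup_z\
\PP\bigl(H(M,z)\otimes\F_p\ne0\text{ for some }p>N\bigr)\le\frac{4(k+2)^2}N,\]
where $z$ ranges over the primitive vectors with entries in $[-C,C]$.
\end{proposition}
\begin{proof}
For each $n$, take $z$ attaining the supremum. For $p>N$, call $v\in\F_p^n$
\emph{flat} if $\beta(v)\le\max(k/p,n^{-3})$. By Lemma \ref{lem:halasz}(i), a
flat vector has
\[\rho(v)\le\rho_p:=k/p+2n^{-3}.\]
Its proportion of zero coordinates is
$p^{-1}\sum_t\sigma(t)\le\beta(v)+\delta<1/4$.

Let $\Omega$ be the event that $\det M\ne0$, that at most $n^{0.9}$ indices are
light, and that the conclusion of Proposition \ref{prop:flat} holds for both
$M$ and $M^t$. Since $M^t$ has the same law as $M$, we have $\PP(\Omega)\to1$.

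A \emph{dependence} is a nonzero pair $(w,c)$ with $\sum_jw_jM_j+cz=0$. Modulo
$p$ it has $w\ne0$, as $z$ is primitive. So on $\Omega$ the vector $w$ is flat.
Call $p>N$ \emph{bad} if $H(M,z)\otimes\F_p\ne0$. The $n+1$ vectors
$z,M_1,\dots,M_n$ then have rank at most $n-1$ modulo $p$. Thus their
dependences span a space of dimension at least two, and on $\Omega$ they are
all orthogonal to some flat vector.

First let $N<p\le n^3$. For $i\ne j$, let $V_{ij}$ be the span modulo $p$ of
$z$ and the rows other than $M_i,M_j$. Let $\mathcal E_{ij}$ be the event that
$i,j$ are heavy, that $M_i,M_j\in V_{ij}$, and that $V_{ij}^\perp$ contains a
flat vector. Conditioning on the other rows and choosing such a vector gives
$\PP(\mathcal E_{ij})\le\rho_p^2$.

Suppose that $\Omega$ holds and $p$ is bad. Fix a dependence $(w,c)$. There are
at least $n/2$ heavy $i$ with $w_i\ne0$. For each of them there is a dependence
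$(w',c')$ with $w_i'=0$, and there are at least $n/2$ heavy $j$ with
$w_j'\ne0$. The second dependence gives $M_j\in V_{ij}$, and then the first
gives $M_i\in V_{ij}$. So at least $n^2/4$ of the events $\mathcal E_{ij}$
occur, and
\[\PP(\Omega,\ p\text{ is bad})\le4\rho_p^2\le4(k+2)^2/p^2.\]
The sum over these primes is at most $4(k+2)^2/N$.

Next we treat all $p>n^3$ together. Let $\Delta_j$ be the determinant of $z$
and the rows other than $M_j$, and let $V_j(p)$ be their span modulo $p$. Let
$\mathcal E_j$ be the event that $j$ is heavy, $\Delta_j\ne0$, and for some
prime $p>n^3$ we have $M_j\in V_j(p)$ and $V_j(p)^\perp$ contains a flat
vector. Such a prime divides $\Delta_j$, which has $O(n\log n)$ prime factors.
Conditioning on the other rows gives $\PP(\mathcal E_j)=O(n^{-2}\log n)$.

On $\Omega$, the rational dependences span a line. Let $(w^0,c^0)$ be a
primitive integer vector on it. Then $\Delta_j\ne0$ exactly when $w_j^0\ne0$.
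Reducing modulo any prime above $N$ shows that this holds for more than $3n/4$
indices $j$. If moreover some $p>n^3$ is bad, fix a dependence $(w,c)$ modulo
$p$. At least $n/3$ heavy indices $j$ have both $w_j^0\ne0$ and $w_j\ne0$, and
$\mathcal E_j$ occurs for each of them. Hence the probability that $\Omega$
holds and some $p>n^3$ is bad is $O(n^{-2}\log n)$.
\end{proof}

\section{Main theorems}
Put $c_p=\prod_{j\ge2}(1-p^{-j})$, so that $\cc=\prod_pc_p$. A Cohen--Lenstra
random $p$-group is trivial with probability $c_p(1-p^{-1})$, and is $\Z/p^j\Z$
with probability $c_pp^{-j}$ for $j\ge1$. It is therefore cyclic with
probability $c_p\bigl(1+\frac1{p(p-1)}\bigr)$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $b=0$, and let $M$ be formed by the first $n$ vectors.

(i) Summing Lemma \ref{lem:moments} over $g'$, with $g=0$, gives
$\EE|\Sur(\Gamma_n,G)|\to|G|^{-u}$. Compare with uniform entries modulo $a$, as
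in the proof of Proposition \ref{prop:local}. Theorem \ref{thm:Wood} shows that
$(\Gamma_n)_{\le N}$ converges in law to $\mu_{N,u}$.

The $(n+1)$st vector is primitive except with probability at most
$(C+1)(1-\alpha)^n=o(1)$. Condition on it and call it $z$. Then $\Gamma_n$ is a
quotient of $H(M,z)$. By Proposition \ref{prop:large}, we have
$\Gamma_n\cong(\Gamma_n)_{\le N}$ except with probability $O(1/N)+o(1)$. Let
$n\to\infty$ and then $N\to\infty$.

(ii) Take $z=\one$. Except with probability $O(1/N)+o(1)$, the group
$\Gamma_n=K(M)$ is finite and $z$ generates each of its Sylow subgroups with
$p>N$. It is then cyclic exactly when $K(M)_{\le N}$ is. Apply Proposition
\ref{prop:local} and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
With probability $1-o(1)$, the matrix $A$ is irreducible \cite{Pa} and is not a
permutation matrix. Its entries are $\min(q_n,1-q_n)$-balanced. Put $M=A-I$,
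$K=K(M)$, $H=H(M,\one)$ and $H'=H(M^t,\one)$. By Propositions \ref{prop:local}
and \ref{prop:large}, except with probability $O(1/N)+o(1)$, these groups are
finite and $|H||H'|$ has no prime factor above $N$. On this event, each
condition considered below depends only on $(K_{\le N},H_{\le N},H'_{\le N})$.
Its limiting probability is thus the product over all primes of the local
probabilities given by Proposition \ref{prop:local}.

(i) By Theorem \ref{thm:MS}, the condition is $H\cong G$. The quotient of a
group with law $\mu_{N,0}$ by a uniform element has law $\mu_{N,1}$, as the
Haar model shows.

(ii) Let $\ell\mid m-1$. The algebra $M_\ell(\cO_m)$ is a Cuntz--Krieger algebra
\cite[Section 6]{MS} with $K_0=\Z/(m-1)\Z$ and unit class $\ell$. By Theorem
\ref{thm:MS}, the condition is that $K$ is finite cyclic and $|H|=\ell$. For
$p\nmid\ell$, the local probability is $c_p$ by (i). If $p^i$ exactly divides
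$\ell$ and $i\ge1$, it is
\[c_p\Bigl(p^{-i}p^{-i}+\sum_{j>i}p^{-j}p^{-i}(1-p^{-1})\Bigr)
=c_pp^{-2i}(1+p^{-1}).\]

(iii) The condition is that $K$ is finite cyclic. Its local probability was
computed above.

(iv) The groups $K(M)$ and $K(M^t)$ are always isomorphic. So Theorem
\ref{thm:MS} reduces the condition to $H\cong H'$, whose local probability is
$\pi_p$. Both local quotients vanish with probability $c_p(1-p^{-2})$, and
exactly one of them vanishes with probability $2c_pp^{-2}$. Hence
$c_p(1-p^{-2})\le\pi_p<1$, and $\cc/\zeta(2)\le\prod_p\pi_p<1$.
\end{proof}

\section{Examples}
{\bf 1.} Let $q_n=1/2$, so that $A$ is uniform among all $n\times n$ matrices
with entries in $\{0,1\}$. By Theorem \ref{thm:A}(ii), the limiting proportions
of algebras of the forms
\[\cO_m,\qquad M_2(\cO_{2m+1}),\qquad M_3(\cO_{3m+1})\]
are $\cc\approx0.4358$, $3\cc/8\approx0.1634$ and $4\cc/27\approx0.0646$.

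\medskip\noindent
{\bf 2.} Let $q_n=(\log n+\log\log\log n)/n$. The same three limits hold. By
Theorem \ref{thm:B}, $n+1$ independent Bernoulli vectors of this density
generate $\Z^n$ with probability tending to $\cc$.

\medskip\noindent
{\bf 3.} Suppose that $nq_n-\log n$ is bounded above along a subsequence. The
columns of an $(n+u)\times n$ Bernoulli matrix vanish independently, each with
probability $(1-q_n)^{n+u}$. Along the subsequence this is at least a constant
times $1/n$, so a zero column occurs with probability bounded away from zero.
For $u=0$, the matrix is then not irreducible. For $u\ge1$, the group
$\Gamma_n$ is then infinite, whereas the limits in Theorem \ref{thm:B}(i) sum
to one. Thus the hypothesis $n\alpha_n-\log n\to\infty$ cannot be weakened
there.

\begin{thebibliography}{99}
\bibitem{BR} A. Basak and M. Rudelson, \emph{Sharp transition of the
invertibility of the adjacency matrices of sparse random graphs}, Probab.
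Theory Related Fields 180 (2021).
\bibitem{FJLS} A. Ferber, V. Jain, K. Luh and W. Samotij, \emph{On the counting
problem in inverse Littlewood--Offord theory}, J. London Math. Soc. 103 (2021).
\bibitem{FW} E. Friedman and L. Washington, \emph{On the distribution of
divisor class groups of curves over a finite field}, in: Th\'eorie des nombres,
de Gruyter, 1989.
\bibitem{Ha} G. Hal\'asz, \emph{Estimates for the concentration function of
combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977).
\bibitem{JK} B. Jacelon and I. Khavkine, \emph{Operator K-theoretic analysis of
random adjacency matrices}, 2025.
\bibitem{JLY} J. Jung, J. Lee and M. Yu, \emph{Sharp threshold for universality
of cokernels of classical random matrix models over the $p$-adic integers},
preprint.
\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, \emph{On the probability
that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. 8 (1995).
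\bibitem{Lee} J. Lee, \emph{Sharp threshold for universality of cokernels of
random matrices over finite fields}, preprint.
\bibitem{MS} K. Matsumoto and T. Sogabe, \emph{On the homotopy groups of the
automorphism groups of Cuntz--Krieger algebras}, arXiv preprint, 2024.
\bibitem{NP} H. H. Nguyen and E. Paquette, \emph{Surjectivity of near-square
random matrices}, Combin. Probab. Comput. 29 (2020).
\bibitem{NW} H. H. Nguyen and M. M. Wood, \emph{Random integral matrices:
universality of surjectivity and the cokernel}, Invent. Math. 228 (2022).
\bibitem{Pa} I. Pal\'asti, \emph{On the strong connectedness of directed random
graphs}, Studia Sci. Math. Hungar. 1 (1966).
\bibitem{Ro} M. R{\o}rdam, \emph{Classification of Cuntz--Krieger algebras},
K-Theory 9 (1995).
\bibitem{Wo} M. M. Wood, \emph{Random integral matrices and the Cohen--Lenstra
heuristics}, Amer. J. Math. 141 (2019).
\bibitem{WoICM} M. M. Wood, \emph{Probability theory for random groups arising
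in number theory}, Proceedings of the International Congress of Mathematicians
2022.
\end{thebibliography}

\end{document}
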